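\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\hdim}{dim_{\mathsf{H}}}
\DeclareMathOperator{\pdim}{dim_{\mathsf{P}}}
\DeclareMathOperator{\bdim}{dim_{\mathsf{B}}}
\DeclareMathOperator{\ubdim}{{\overline{dim}_{\mathsf{B}}}}
\DeclareMathOperator{\lbdim}{{\underline{dim}_{\mathsf{B}}}}

\title{Rotated squares with fractal sides and their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
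Keleti, Nagy and Shmerkin showed that a planar set containing the boundary of an axes-parallel square around every point of $[0,1]^2$ has box and packing dimension at least $\frac74$. We allow the squares to rotate, and ask only that the set meet each side in Hausdorff dimension at least $\al\in(0,1]$. We prove that the least possible lower box dimension is then exactly
\[
\al+\min\Big\{\frac{3\al+6}{11},\ \frac{7\al+2}{9\al+3}\Big\},
\]
and we find the exact answer for sets of centers of any given positive Hausdorff dimension. For every $\al<1$ this is smaller than the value $\al+\frac34$ given by the axes-parallel example. For packing and upper box dimension we prove the lower bound $\al+\min\{\frac{3\al+6}{11},\frac34\}$, which is sharp for $\al\ge\frac34$.
\end{abstract}

\keywords{Squares, Furstenberg sets, box dimension, packing dimension, entropy}
\subjclass[2020]{Primary: 28A78, 28A80; Secondary: 52C10}

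\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Suppose that $B\subset\R^2$ contains the boundary of an axes-parallel square centered at each point of $[0,1]^2$. Keleti, Nagy and Shmerkin \cite{KNS} found that $B$ can have Hausdorff dimension $1$, whereas the least possible value of its lower box, upper box or packing dimension is $\frac74$. They expected the answer to stay the same for rotated squares, on the grounds that squares should overlap most when they are parallel \cite[Section 7]{KNS}.

Their results were extended to skeletons of axes-parallel cubes by Thornton \cite{Thornton}. Olivo and Shmerkin \cite{OlivoShmerkin} studied the associated maximal operators, and Menezes \cite{Menezes} recently obtained the sharp discrete bounds. Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK} solved the Hausdorff dimension problem for skeletons, with and without rotations. Cowen-Breen, Karangozishvili, Varadarajan and Wang \cite{CKVW} related problems of this type to the arithmetic Kakeya conjecture.

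In this paper we weaken both hypotheses of the $\frac74$ theorem. The squares may have any orientation, and $B$ need only contain an $\al$-dimensional part of each side. The second change is the one that leads from Kakeya sets to Furstenberg sets (see \cite{Wolff}). The planar Furstenberg problem was solved by Ren and Wang \cite{RenWang}, building on work of Orponen and Shmerkin \cite{OrponenShmerkin}, and their theorem is one of our tools. It cannot be applied directly, because the lines containing the sides may form a set of Hausdorff dimension zero.

We will see that parallel squares are not extremal for lower box dimension for any $\al<1$. Two other configurations take their place. In one of them the four sides play the same role; in the other, one side behaves differently from the remaining three.

\subsection{Statement of main results}

From now on squares may have any orientation. Let $0<\al\le1$. We call $B\subset\R^2$ an \emph{$\al$-square set for} $S\subset\R^2$ if each $x\in S$ is the center of a square such that $\hdim(B\cap L)\ge\al$ for each of its four sides $L$. No measurability is assumed. Box dimensions are taken only of bounded sets. For $0<s\le2$ put
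\[
\varphi(\al,s)=\min\Big\{\frac{3(\al+s)}{11},\ \frac{s(7\al+s)}{3(6\al+s)},\ \frac{3s}{8}\Big\}.
\]
Let $\al_0=(7+\sqrt{157})/27=0.7233\ldots$. The minimum is given by the first term if $2\al/s\le\al_0$, by the second if $\al_0\le2\al/s\le1$, and by the third if $2\al/s\ge1$. Our main result settles the lower box dimension problem for all $\al$ and $s$.

\begin{theorem}\label{t:box}
Let $0<\al\le1$ and $0<s\le2$. If $B$ is an $\al$-square set for $S$ and $\hdim S=s$, then
\[
\lbdim B\ge\al+\varphi(\al,s).
\]
Conversely, for all such $\al$ and $s$, equality holds for some compact $S$ and $B$. When $s=2$, one can take $S=[0,1]^2$.
\end{theorem}

For packing and upper box dimension the middle term can be dropped.

\begin{theorem}\label{t:packing}
Let $0<\al\le1$ and $0<s\le2$. If $B$ is an $\al$-square set for $S$ and $\hdim S=s$, then
\[
\pdim B\ge\al+\min\Big\{\frac{3(\al+s)}{11},\ \frac{3s}{8}\Big\}.
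\]
If $\al\ge\frac38s$, this is sharp: there are compact $S$ and $B$ with $\pdim B=\ubdim B=\al+\frac38s$, and with $S=[0,1]^2$ when $s=2$.
\end{theorem}

At $\al=1$, $s=2$ both theorems give $\frac74$, so together they contain \cite[Theorem 1.2]{KNS}. In contrast with \cite{KNS}, the answers for lower and upper box dimension can differ: they do whenever $\al_0<2\al/s<1$. We do not determine the least packing dimension when $\al<\frac38s$.

The table lists the least dimension of an $\al$-square set for $[0,1]^2$. The first row is an easy consequence of \cite{KNS}; see Section \ref{ss:parallel}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & $0<\al\le\al_0$ & $\al_0<\al<\frac34$ & $\frac34\le\al\le1$\\
\hline
$\hdim$ & $\al$ & $\al$ & $\al$\\
$\lbdim$ & $\frac{14\al+6}{11}$ & $\al+\frac{7\al+2}{9\al+3}$ & $\al+\frac{7\al+2}{9\al+3}$\\
$\pdim$, $\ubdim$ & at least $\frac{14\al+6}{11}$ & at least $\frac{14\al+6}{11}$ & $\al+\frac34$\\
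\hline
\end{tabular}
\end{center}

\medskip

The denominator $11$ has a discrete explanation. Take $n$ points, and call a line rich if it contains at least $k\ge2$ of them. By the Szemer\'edi--Trotter theorem there are $O(n^2/k^3+n/k)$ rich lines. A pair of perpendicular directions has $m\le2n/k$ rich lines, and by the One-Dimensional Main Lemma of \cite{KNS} the squares they bound have $O(m^{8/3})$ centers. So the squares bounded by rich lines have $O(n^{11/3}k^{-14/3}+(n/k)^{8/3})$ centers in all. These two terms correspond to the first and third terms of $\varphi$. The second term of $\varphi$ does not appear in this count. It comes from an interaction between two scales.

\subsection{Structure of the paper}

Section \ref{s:prelim} collects known results. In Section \ref{s:entropy} we describe an $\al$-square set by a few Lipschitz functions of the scale, and prove inequalities between them. The lower bounds are deduced from these inequalities in Section \ref{s:estimates}. The examples are built in Section \ref{s:constructions}, and Section \ref{s:remarks} lists some questions.

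\section{Preliminaries}\label{s:prelim}

We write $E(r)$ for the closed $r$-neighborhood of $E$, and say that $E$ is \emph{$r$-dense in} $U$ if $U\subset E(r)$. Hausdorff content is denoted by $\cH^a_\infty$. Pointwise statements about derivatives and measurable functions are meant almost everywhere. We use the standard facts on dimension in \cite{Falconer}. In particular, if $\pdim B<\beta$, then $B$ is an increasing union of countably many bounded sets of upper box dimension less than $\beta$.

The discrete Frostman lemma \cite[Proposition A.1]{FasslerOrponen} says the following. If $E$ is any subset of the unit disc with $\cH^a_\infty(E)\ge c>0$, then for each $\de\in(0,1)$ there is a $\de$-separated set $P\subset E$ with
\begin{equation}\label{e:frostman}
|P|\asymp_c\de^{-a},\qquad |P\cap B(x,r)|=O((r/\de)^a)\quad(x\in\R^2,\ r\ge\de).
\end{equation}

A \emph{$(\rho,a,C)$-set} is a nonempty finite $\rho$-separated set $P$ such that $|P\cap B(x,r)|\le Cr^a|P|$ for all $x$ and all $r\ge\rho$. Put
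\[
F(\la)=\min\{\la,\tfrac12(\al+\la),1\}.
\]
The next theorem is \cite[Theorem 4.1]{RenWang}, with each tube described by its slope and intercept.

\begin{theorem}[Ren--Wang]\label{t:RW}
For $0<\al\le1$, $0<\la\le2$ and $\eps>0$ there is $\eta>0$ such that the following holds for all small $\rho$. Let $\cL\subset[0,1]^2$ be a $(\rho,\la,\rho^{-\eta})$-set, and for each $\ell\in\cL$ let $Z_\ell\subset[-1,1]$ be a $(\rho,\al,\rho^{-\eta})$-set with $M$ elements. Then
\[
\{(z,a+\theta z):\ \ell=(\theta,a)\in\cL,\ z\in Z_\ell\}
\]
cannot be covered by fewer than $\rho^{-F(\la)+\eps}M$ squares of side $\rho$.
\end{theorem}

In the constructions we use a standard estimate for Cantor sets; compare \cite[Example 4.6]{Falconer}.

\begin{lemma}\label{l:cantor}
Let $n\in\{1,2\}$ and $0<\kappa\le1$. Let $E_0,E_1,\ldots\subset\R^n$ be nonempty closed sets, let $0<l_j\le\xi_j\le l_{j-1}/10$ for $j\ge1$, and put $K_j=\bigcap_{i\le j}E_i(l_i)$. Suppose that $E_j$ is $\xi_j$-dense in $K_{j-1}$ for all $j\ge1$, and that
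\[
\prod_{i=1}^j\frac{l_{i-1}}{10\xi_i}\ge l_j^{-\kappa+o(1)}.
\]
Then $\hdim\bigcap_jK_j\ge n\kappa$.
\end{lemma}

\begin{proof}
A ball of radius $l_{j-1}$ in $K_{j-1}$ contains $m_j=\lceil l_{j-1}/(10\xi_j)\rceil^n$ non-overlapping cubes of side $5\xi_j$. Each of them contains a ball of radius $l_j$ centered in $E_j$. Start from one ball of radius $l_0$ in $K_0$, iterate, and divide mass equally at each step. With $M_j=m_1\cdots m_j$, the limit measure of a ball of radius $r\in[l_j,l_{j-1}]$ is
\[
O\big(M_j^{-1}+M_{j-1}^{-1}(r/l_{j-1})^n\big)\le r^{n\kappa-o(1)}.
\]
Now apply the mass distribution principle.
\end{proof}

\section{Discretization and entropy estimates}\label{s:entropy}

\subsection{Profiles of a family of squares}

The following proposition contains all the geometry needed for the lower bounds. At scale $\de^w$, and in logarithmic units, $d(w)$ counts directions, $q(w)$ counts squares, and $t_i(w)$ counts the lines containing the $i$-th sides. The function $Y_i(w)$ counts how many of these lines pass through a typical point.

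\begin{prop}\label{p:profiles}
Let $B$ be bounded, let $\cH^s_\infty(S)>0$, and let $c>0$. Suppose that each $x\in S$ is the center of a square in the unit disc with $\cH^\al_\infty(B\cap L)\ge c$ for each side $L$. Then there are nonnegative Lipschitz functions $d,q,t_i,Y_i$ $(1\le i\le4)$ on $[0,1]$, vanishing at $0$, such that the following hold with $G_i=t_i-Y_i$.
\begin{enumerate}
\item[(P1)] $G_i(1)\le\lbdim B-\al$, and $G_i(w)\le(\ubdim B-\al)w$ for all $w$.
\item[(P2)] $0\le d'\le1$, $\ 0\le t_i'\le d'+1$, and $Y_i'\le d'$.
\item[(P3)] $q(w)\ge sw$ and $q(w)+\frac s2w\le\sum_it_i(w)-\frac52d(w)$.
\item[(P4)] $q'\le t_i'+\min\{t_j',G_j',1\}+\min\{t_k',G_k',1\}$ for distinct $i,j,k$.
\item[(P5)] If $0\le\la\le2$ and $t_i(w)-t_i(u)\ge\la(w-u)$ for all $w\in[u,v]$, then $G_i(v)-G_i(u)\ge F(\la)(v-u)$.
\end{enumerate}
\end{prop}

We first derive the form in which (P5) will mostly be used. The method of splitting the scales according to the slopes of such a function goes back to \cite{KeletiShmerkin}; see also \cite{OrponenShmerkin,RenWang}.

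\begin{lemma}\label{l:mult}
Let $0\le\la_-\le\la_+\le2$ and $A\ge0$, and suppose that $\la-F(\la)\le A\la+A'$ on $[\la_-,\la_+]$. If
\[
t_i(w)-t_i(u)\ge\la_-(w-u),\qquad t_i(v)-t_i(w)\le\la_+(v-w)\qquad(u\le w\le v),
\]
then $Y_i(v)-Y_i(u)\le A(t_i(v)-t_i(u))+A'(v-u)$.
\end{lemma}

\begin{proof}
Take a partition $\la_-=\la_0<\dots<\la_N=\la_+$ of mesh at most $\eps$; if $\la_-=\la_+$, take $N=1$ and $\la_0=\la_1=\la_-$. Let $w_k$ minimize $t_i(w)-\la_kw$ on $[u,v]$. By assumption we can take $w_0=u$ and $w_N=v$, and then $w_0\le\dots\le w_N$. Write $\Delta$ for increments over $[w_k,w_{k+1}]$. We have $\la_k\Delta w\le\Delta t_i\le(\la_k+\eps)\Delta w$, and (P5) applies on this interval with $\la_k$. Hence
\[
\Delta Y_i\le(\la_k+\eps-F(\la_k))\Delta w\le A\,\Delta t_i+(A'+\eps)\Delta w.
\]
Sum over $k$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:profiles}}

Fix a square for each $x=(x_1,x_2)\in S$. For some $\theta\in[-1,1]$ and $r>0$, its sides lie on the lines
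\[
X_1+\theta X_2=a_i\quad(i=1,2),\qquad X_2-\theta X_1=a_i\quad(i=3,4),
\]
where $a_{1,2}=x_1+\theta x_2\pm r$ and $a_{3,4}=x_2-\theta x_1\pm r$. Put $\ell_i=(\theta,a_i)$, $Q=(\theta,a_1,\ldots,a_4)$, and
\begin{equation}\label{e:UV}
U=a_1-a_3=a_2-a_4,\qquad V=a_1+a_4=a_2+a_3.
\end{equation}

Let $\de=2^{-n}$, where $n\to\infty$ along a sequence that realizes $\lbdim B$. Apply \eqref{e:frostman} to $S$ with exponent $s$, obtaining $S_n$. Apply it with exponent $\al$ to the part of $B$ on the $i$-th side of the square around $x$, obtaining $P_i(x)$. Let
\[
\Omega_n=\{(x,p_1,\ldots,p_4):\ x\in S_n,\ p_i\in P_i(x)\}.
\]
We regard $x,Q,U,V,p_1,\ldots,p_4$ as functions on $\Omega_n$. Let $z_i$ be the second coordinate of $p_i$ for $i=1,2$, and the first coordinate for $i=3,4$.

If $f$ is a coordinate of one of these functions and $w\in[0,1]$, let $f^w$ be the dyadic interval of length $2^{-\lfloor wn\rfloor}$ containing $f$. For vectors this is done coordinatewise. An \emph{observable} is a finite tuple of such $f^w$, where $w$ may vary within the tuple.

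\subsubsection*{Uniformization}
We claim that, along a subsequence, there are sets $\Omega_n'\subset\Omega_n$ with $|\Omega_n'|\ge2^{-o(n)}|\Omega_n|$, and numbers $H(f)$, such that for each observable $f$ all nonempty fibers of $f$ in $\Omega_n'$ have size
\begin{equation}\label{e:uniform}
|\Omega_n'|\,2^{-nH(f)+o(n)}.
\end{equation}

To see this, list the observables with rational parameters and consider the first $k=\lfloor\sqrt n\rfloor$ of them. Pigeonholing gives numbers $N_f$ and a set $\Omega^*\subset\Omega_n$ of relative size $\pi\ge(Cn)^{-k}$, such that each $f$-fiber of $\Omega_n$ meeting $\Omega^*$ has size in $[N_f,2N_f)$. There are at most $|\Omega_n|/N_f$ such fibers. Repeatedly delete from $\Omega^*$ any $f$-fiber in which fewer than $\pi N_f/(2k)$ points remain. At most half of $\Omega^*$ is deleted; call the rest $\Omega_n'$. Its nonempty $f$-fibers have the same size up to a factor $2^{o(n)}$. A diagonal argument gives \eqref{e:uniform} for rational parameters. Moving the parameters by $\eps$ changes $H$ by $O(\eps)$. Since dyadic partitions are nested, \eqref{e:uniform} extends to real parameters by approximating from both sides.

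From now on we work on $\Omega_n'$. By \eqref{e:uniform}, $H(f)$ is the limit of $1/n$ times the binary Shannon entropy of $f$ under the uniform measure. So $H$ and $H(f|g)=H(f,g)-H(g)$ satisfy the usual entropy inequalities. Moreover, $f$ takes $2^{nH(f|g)+o(n)}$ values on every nonempty fiber of $g$. In particular $H(f|g)=0$ if $g$ determines $f$ up to $O(1)$ possibilities.

By \eqref{e:frostman}, the fibers of $x^w$ and of $(x^1,z_i^w)$ have relative sizes $O(\de^{sw})$ and $O(\de^{s+\al w})$ in $\Omega_n$. Also $H(x^1)\le s$, and $x^1$ determines the square up to $O(1)$ possibilities. Therefore, for all $v,w\in[0,1]$,
\begin{equation}\label{e:lower}
H(x^w)\ge sw,\qquad H(z_i^w|\ell_i^v)\ge H(z_i^w|x^1)\ge\al w.
\end{equation}
Define
\[
d(w)=H(\theta^w),\quad q(w)=H(Q^w),\quad t_i(w)=H(\ell_i^w),\quad Y_i(w)=H(\ell_i^w|p_i^w).
\]
These functions are nonnegative and Lipschitz, and vanish at $0$.

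\subsubsection*{Proof of (P1)}
We have $G_i(w)=H(p_i^w)-H(p_i^w|\ell_i^w)\le H(p_i^w)-\al w$ by \eqref{e:lower}. Since $p_i\in B$, (P1) follows.

\subsubsection*{Proof of (P2) and (P4)}
The bounds on $d'$ and $t_i'$ follow from the chain rule. Let $u<v$. A line is determined by a point and a direction, so
\begin{equation}\label{e:Y}
Y_i(v)-Y_i(u)\le H(\ell_i^v|\ell_i^u,p_i^v)\le H(\theta^v|\ell_i^u)\le d(v)-d(u).
\end{equation}
This completes (P2). It also shows that
\[
H(\ell_j^v|\ell_j^u,\theta^v)=t_j(v)-t_j(u)-H(\theta^v|\ell_j^u)\le G_j(v)-G_j(u).
\]
The left side is also at most $t_j(v)-t_j(u)$, and at most $v-u$. By \eqref{e:UV}, any three of the $a_i$ determine the fourth, so
\[
q(v)-q(u)\le t_i(v)-t_i(u)+H(\ell_j^v|\ell_j^u,\theta^v)+H(\ell_k^v|\ell_k^u,\theta^v).
\]
Dividing by $v-u$ and letting $v\to u$ gives (P4).

\subsubsection*{Proof of (P3)}
This is an entropy version of the Main Lemmas of \cite{KNS}; a related entropy argument appears in \cite{Menezes}. We omit the superscript $w$. Each of the pairs $(a_1,a_3)$ and $(a_2,a_4)$ determines $U$, so submodularity gives
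\[
\sum_i(t_i-d)\ge H(a_1,a_3|\theta)+H(a_2,a_4|\theta)\ge q-d+H(U|\theta).
\]
The same bound holds with $V$ in place of $U$. Since $\theta,U,V$ determine $x$, we have $H(U|\theta)+H(V|\theta)\ge sw-d$. Averaging the two bounds gives the second inequality in (P3). The first holds because $Q$ determines $x$.

\subsubsection*{Proof of (P5)}
For $\la=0$ the claim is that $G_i$ is nondecreasing, which was seen in the proof of (P4). Let $\la>0$ and $u<v$. By symmetry take $i=3$, and drop the index.

Fix a fiber of $\ell^u$. It corresponds to a dyadic square with corner $(\theta_0,a_0)$ and side $\Delta\asymp\de^u$. Rescale this square to $[0,1]^2$. The values of $\ell^v$ in it become a $\rho$-separated set $\cL$, where $\rho\asymp\de^{v-u}$, with $|\cL|=2^{n(t(v)-t(u))+o(n)}$. The corresponding map of the plane sends $p=(X_1,X_2)$ to
\[
\bar p=\big(X_1,\ (X_2-a_0-\theta_0X_1)/\Delta\big).
\]

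For $w\in[u,v]$, one value of $\ell^w$ accounts for a proportion $2^{-n(t(w)-t(u))+o(n)}$ of $\cL$. Applying this on a fine finite grid of values of $w$, we see that $\cL$ is a $(\rho,\la,\rho^{-o(1)})$-set. In the same way, by \eqref{e:lower}, the values of $z^{v-u}$ on each fiber of $\ell^v$ form a $(\rho,\al,\rho^{-o(1)})$-set. These sets have between $M$ and $2^{o(n)}M$ elements for some $M$, and they keep this property when trimmed to $M$ elements. Let $\Pi$ be the family of dyadic $\rho$-squares visited by $\bar p$. Theorem \ref{t:RW} gives
\[
|\Pi|\ge\rho^{-F(\la)+o(1)}M.
\]

Now count the pairs consisting of a value of $\ell^v$ and a square of $\Pi$, such that $\bar p$ comes within $C\rho$ of the square on that fiber of $\ell^v$. Here $C$ is a large constant. Since $\ell^v$ and $z^{v-u}$ locate $\bar p$ up to $O(\rho)$, there are at most $2^{o(n)}M|\cL|$ pairs. Since $p^v$ also locates $\bar p$ up to $O(\rho)$, each square of $\Pi$ occurs in at least $2^{nH(\ell^v|\ell^u,p^v)-o(n)}$ pairs. Hence
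\[
H(\ell^v|\ell^u,p^v)\le t(v)-t(u)-F(\la)(v-u).
\]
Together with the first inequality in \eqref{e:Y}, this is (P5). \qed

\section{Box and packing dimension estimates}\label{s:estimates}

We begin with a reduction common to both theorems. The bounds are continuous in $\al$ and $s$, so we may decrease both slightly. Then $\cH^s_\infty(S)>0$, and $\cH^\al_\infty(B\cap L)>0$ for all the sides $L$. By countable subadditivity we can pass to a subset of $S$ of positive content for which the squares lie in a fixed disc and the numbers $\cH^\al_\infty(B\cap L)$ are bounded below. If $\pdim B<\beta$, the same argument lets us replace $B$ by a bounded subset with $\ubdim B<\beta$. After scaling, Proposition \ref{p:profiles} applies.

\subsection{Packing dimension}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:packing}]
If the bound fails, then by the reduction and (P1) we have $G_i(w)\le\si w$ for all $i$ and $w$, where
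\[
0<\si<\min\{\tfrac3{11}(\al+s),\tfrac38s\}.
\]
If $\al>\si$, replace $\al$ by $\si$. This preserves the last display and (P5), which is the only remaining property involving $\al$. So we may assume that $e=\si-\al\ge0$. Put $\tau=\si+e$, and note that $\si\le\frac34$ and $\tau-F(\tau)=e$. Define
\[
Z_i=\si w-G_i,\qquad R_i=d-Y_i,\qquad D=d-ew,\qquad V_i=Y_i-ew.
\]
Then $Z_i\ge0$, the function $R_i=D-V_i$ is nonnegative and nondecreasing, and $t_i-\tau w=V_i-Z_i$. From (P3) we get
\begin{equation}\label{e:packing}
\sum_i(Z_i+R_i)\le\tfrac32D-\kappa w,\qquad\text{where }\kappa=\tfrac12(3\al+3s-11\si)>0.
\end{equation}

We claim that
\begin{equation}\label{e:claim}
\text{if $V_i(u)=0$ and $V_i>0$ on $(u,v]$, then $V_i(v)\le4Z_i(u)$.}
\end{equation}
Suppose that $t_i-\tau w$ attains its minimum over $[u,v]$ at some $c>u$. Then Lemma \ref{l:mult} on $[u,c]$, with $[\la_-,\la_+]=[0,\tau]$, $A=0$ and $A'=e$, gives $V_i(c)\le0$, which is false. So the minimum is attained at $u$, and we can use Lemma \ref{l:mult} on $[u,v]$ with $[\la_-,\la_+]=[\tau,2]$. On this interval $\la-F(\la)\le e+\frac45(\la-\tau)$, because the left side is convex and the inequality holds at both ends. We obtain
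\[
V_i(v)\le\tfrac45\big(V_i(v)-Z_i(v)+Z_i(u)\big),
\]
which proves \eqref{e:claim}.

If $V_i(v)>0$, let $u$ be the last zero of $V_i$ before $v$. Then $R_i(u)=D(u)$, so \eqref{e:packing} gives $Z_i(u)\le\frac12R_i(u)\le\frac12R_i(v)$. Hence $V_i\le2R_i$ everywhere, that is, $R_i\ge D/3$ for each $i$.

If $V_1(w)\le0$ for some $w>0$, then $R_1(w)\ge D(w)$, and so $\sum_iR_i(w)\ge2D(w)$. This is impossible, since $0\le\sum_iR_i(w)<\frac32D(w)$ by \eqref{e:packing}. Thus $V_1>0$ on $(0,1]$. But then \eqref{e:claim} with $u=0$ gives $V_1(1)\le0$, a contradiction.
\end{proof}

\subsection{Lower box dimension}

Here $G_i$ is controlled only at $w=1$. The next lemma reorganizes the profiles. Informally, $\gamma$ is the rate at which rotations make $B$ smaller, and $f_i$ is the rate at which lines of different directions come to share points of the $i$-th sides. Sharing is possible only on a set of scales $T_i$, and by (d) its total amount is limited.

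\begin{lemma}\label{l:reduce}
In the setting of Proposition \ref{p:profiles}, let $\si=\lbdim B-\al$. There are Lipschitz functions $h,g_1,\ldots,g_4$ on $[0,1]$ vanishing at $0$, bounded measurable functions $\gamma,f_1,\ldots,f_4$ with $f_i\ge0$, and closed sets $T_1,\ldots,T_4\subset[0,1]$ containing $1$, such that:
\begin{enumerate}[(a)]
\item $h(w)\ge sw$ and $h(w)+\frac s2w\le\sum_ig_i(w)+\int_0^w\gamma$ for all $w$.
\item If $J$ is a set of three indices, then $h'\le\sum_{j\in J}g_j'$ outside $\bigcap_{j\in J}T_j$.
\item $f_i=0$ outside $T_i$, and $\gamma\le\sum_ic_if_i$ whenever $c_i\in[0,1]$ and $\sum_ic_i=\frac32$.
\item $g_i(w)+\al(1-w)+\int_w^1f_i\le\si$ for all $w\in T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i$ minimize $t_i(w)-(2-\al)w$ on $[0,1]$. On $[0,v_i]$ define
\[
y_i(w)=\min_{[w,v_i]}Y_i,\qquad g_i=t_i-y_i.
\]
Extend these functions continuously to $[v_i,1]$ by $y_i'=d'$ and $g_i'=1$. By (P2), $t_i'\le g_i'+y_i'$, and so $t_i\le g_i+y_i$. By (P5) with $\la=2-\al$ and (P1),
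\begin{equation}\label{e:g1}
g_i(1)=G_i(v_i)+1-v_i\le G_i(1)\le\si.
\end{equation}
On $[0,v_i]$ the function $y_i$ is nondecreasing, and locally constant where $y_i<Y_i$. So there $y_i'\in\{0,Y_i'\}$ and $g_i'\in\{t_i',G_i'\}$. It follows that $0\le y_i'\le d'$ on $[0,1]$, and that (P4) yields
\begin{equation}\label{e:triple}
q'\le\sum_{j\in J}g_j'+\min_{j\in J}y_j'\qquad(|J|=3).
\end{equation}

Let $T_i$ consist of $[v_i,1]$ together with those $c\le v_i$ for which $t_i(w)-t_i(c)\ge\al(w-c)$ for all $w\in[c,v_i]$. This set is closed. Let $c\notin T_i$, and let $b$ be the first point of $T_i$ after $c$. Every minimizer of $t_i(w)-\al w$ on $[c,v_i]$ lies in $T_i$, so $b$ is such a minimizer. Lemma \ref{l:mult}, with $[\la_-,\la_+]=[0,\al]$ and $A=A'=0$, gives $Y_i(b)\le Y_i(w)$ for all $w\in[c,b]$. Hence $y_i'=0$ outside $T_i$.

Next let $c\le v_i$, and let $c'$ be the last point at which $Y_i$ attains its minimum over $[c,v_i]$. By the previous paragraph $c'\in T_i$. Lemma \ref{l:mult} on $[c',v_i]$, with $[\la_-,\la_+]=[\al,2-\al]$, gives
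\[
y_i(v_i)-y_i(c)\le\tfrac12\big(t_i(v_i)-t_i(c')-\al(v_i-c')\big).
\]
By the choice of $v_i$, the right side is at most $(1-\al)(v_i-c')$. If $c\in T_i$, it does not decrease when $c'$ is replaced by $c$. Thus
\begin{align}
y_i(v_i)-y_i(c)&\le(1-\al)(v_i-c)&&(c\le v_i),\label{e:rate}\\
y_i(v_i)-y_i(c)&\le g_i(v_i)-g_i(c)-\al(v_i-c)&&(c\le v_i,\ c\in T_i).\label{e:budget}
\end{align}

Put $v_-=\min_iv_i$ and $v_+=\max_iv_i$, and define
\[
\begin{array}{lll}
f_i=y_i',&\gamma=\sum_jy_j'-\frac52d'&\text{on }[0,v_-],\\[2pt]
f_i=\min_jy_j',&\gamma=\min_jy_j'&\text{on }(v_-,v_+],\\[2pt]
f_i=0,&\gamma=0&\text{on }(v_+,1].
\end{array}
\]
Let $h=q$ on $[0,v_+]$, and continue $h$ with slope $s$ on $[v_+,1]$.

The first inequality in (a) is clear. The second follows from (P3) on $[0,v_-]$. On $[v_-,v_+]$ choose $k$ with $v_k=v_-$. Then $g_k'=1$ and $y_k'=d'$ there, so \eqref{e:triple} for the other three indices gives $h'+\frac s2\le\sum_ig_i'+\gamma$. On $[v_+,1]$ this last inequality holds because all $g_i'=1$. This proves (a). Part (b) follows from \eqref{e:triple} on $[0,v_+]$, and is trivial beyond $v_+$.

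Since $0\le f_i\le y_i'$, we have $f_i=0$ outside $T_i$. On $[0,v_-]$,
\[
\gamma=\sum_ic_iy_i'+\sum_i(1-c_i)(y_i'-d')\le\sum_ic_if_i,
\]
and elsewhere this inequality is obvious. This proves (c).

Finally let $w\in T_i$ and $b=\max\{w,v_i\}$. By \eqref{e:budget}, $\int_w^bf_i\le g_i(b)-g_i(w)-\al(b-w)$. By \eqref{e:rate} for an index $l$ with $v_l=v_+$,
\[
\int_b^1f_i\le(1-\al)(1-b)=g_i(1)-g_i(b)-\al(1-b).
\]
Adding these and using \eqref{e:g1} gives (d).
\end{proof}

\begin{lemma}\label{l:optimize}
Let $0<\al\le1$ and $\si\in\R$. If there are functions and sets with the properties listed in Lemma \ref{l:reduce} for $s=2$, then
\[
\si\ge\min\Big\{\frac{3(\al+2)}{11},\ \frac{7\al+2}{9\al+3}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $K=3-4\si$. By (a) and (d) at $w=1$, we have $K\le\int_0^1\gamma$. By (c), $\gamma\le0$ wherever two of the $f_i$ vanish.

Let $u$ be the first point lying in at least three of the $T_i$, say in $T_1,T_2,T_3$. Then $\gamma\le0$ on $[0,u]$, and (b) gives
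\begin{equation}\label{e:first}
2u\le g_1(u)+g_2(u)+g_3(u).
\end{equation}

\medskip
\emph{Case 1: $\al\le\frac23$.} By (c), (d) and \eqref{e:first},
\[
2K\le\int_u^1(f_1+f_2+f_3)\le3\si-3\al(1-u)-2u\le3(\si-\al).
\]
This says that $\si\ge3(\al+2)/11$.

\medskip
\emph{Case 2: $\al>\frac23$.} Put $\beta=3\al-2$. Let $v$ be the first point lying in $T_4$ and in at least two other $T_i$. After permuting $1,2,3$, we may assume that $v\in T_1\cap T_2\cap T_4$. Let $w$ be the first point lying in all four sets, and put $L=1-w$. Thus $u\le v\le w$.

By (a), $h(u)\le\sum_ig_i(u)-u$. Applying (b) on $[u,v]$ with $J=\{1,2,4\}$, and using $h(v)\ge2v$, we get
\begin{equation}\label{e:second}
u+2v\le g_3(u)+g_1(v)+g_2(v)+g_4(v).
\end{equation}
Multiply \eqref{e:first} by $1-\al$, multiply \eqref{e:second} by $\beta$, and add. Each value of $g_i$ that occurs is taken at a point of $T_i$, so (d) gives
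\[
\al u+2\beta v\le\si-\al(1-u)+3\beta\big(\si-\al(1-v)\big)-\int_0^1\sum_i\kappa_if_i,
\]
where
\[
(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=
\begin{cases}
(0,0,0,0)&\text{on }[0,u),\\
(1-\al,\,1-\al,\,2\al-1,\,0)&\text{on }[u,v),\\
(2\al-1,\,2\al-1,\,2\al-1,\,\beta)&\text{on }[v,1].
\end{cases}
\]
Put $\Lambda=(9\al-5)\si-(7\al-4)$. Rearranging, we obtain
\begin{equation}\label{e:kappa}
\int_0^1\sum_i\kappa_if_i\le\Lambda-\beta^2(1-v)\le\Lambda-\beta^2L.
\end{equation}

Let $M=\max\{1,1/(7\al-4)\}$. We claim that $2\gamma\le M\sum_i\kappa_if_i$ on $[0,w)$. This is clear where two of the $f_i$ vanish. At the remaining points exactly one of them, say $f_k$, vanishes. Put $\Sigma=\sum_{i\ne k}\kappa_i$. If the point precedes $v$, then it lies in $[u,v)$ and $k=4$, so $\Sigma=1$. Otherwise $\Sigma\ge7\al-4$. In both cases the claim follows from (c) with $c_k=1$ and $c_i=\kappa_i/(2\Sigma)$ for $i\ne k$.

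On $[w,1]$ we have $\sum_i\kappa_i=9\al-5$, and (c) gives the two bounds
\[
\gamma\le\frac38\sum_if_i,\qquad\gamma\le\frac{3}{2(9\al-5)}\sum_i\kappa_if_i.
\]
Put $P=\int_0^w\gamma$ and $W=\int_w^1\max\{\gamma,0\}$. Then
\begin{align}
K&\le P+W,\label{e:E}\\
K&\le P-\tfrac83W+(3-4\al)L,\label{e:V}\\
2P+\tfrac23M(9\al-5)W&\le M(\Lambda-\beta^2L).\label{e:S}
\end{align}
Here \eqref{e:V} comes from (a) and (d) at the point $w$, and \eqref{e:S} comes from \eqref{e:kappa}.

If $\al\ge\frac34$, then $M=1$, and \eqref{e:V} and \eqref{e:S} give $2K\le2P\le\Lambda$. The inequality $2K\le\Lambda$ says that $\si\ge(7\al+2)/(9\al+3)$.

If $\al<\frac34$, put $\nu=(3-M(9\al-5))/11$, which lies in $[0,1)$. Add $1-\nu$ times \eqref{e:E} to $\nu$ times \eqref{e:V}, and use \eqref{e:S}. This gives
\[
2K\le M(\Lambda-\beta^2L)+2\nu(3-4\al)L.
\]
The right side is affine in $L\in[0,1]$, so the inequality also holds with $L$ replaced by $1$ or by $0$.

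Since $\Lambda-\beta^2=(9\al-5)(\si-\al)$, the inequality with $L=1$ reads
\[
(1-\nu)(6+3\al-11\si)\le0,
\]
and so $\si\ge3(\al+2)/11$. The inequality with $L=0$ reads $2K\le M\Lambda$. If $M=1$, we conclude as for $\al\ge\frac34$. Otherwise $\frac23<\al<\frac57$, and we get
\[
\si\ge\frac{49\al-28}{65\al-37}\ge\frac{3(\al+2)}{11}.
\]
The last inequality is equivalent to $195\al^2-260\al+86\le0$, which holds at $\frac23$ and at $\frac57$, and hence between them.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:box}]
We have $\varphi(\al,s)=\varphi(\min\{\al,s/2\},s)$. Apply Lemma \ref{l:reduce}. Properties (a)--(d) remain true, with the same $\si$, if $\al$ is replaced by $\min\{\al,s/2\}$. After this replacement, multiply $h,g_i,f_i,\gamma,\al$ and $\si$ by $2/s$. The resulting objects satisfy the assumptions of Lemma \ref{l:optimize}. Scaling back gives $\si\ge\varphi(\al,s)$.
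\end{proof}

\section{Constructions for box and packing dimensions}\label{s:constructions}

\subsection{Parallel squares}\label{ss:parallel}

For each $s\in(0,2]$, the construction in \cite[Section 6.1]{KNS} gives compact sets $A\subset\R$ and $S\subset\R^2$ with $\bdim A=\frac38s$ and $\hdim S=s$, such that for each $x\in S$ there is $r$ with $x_1\pm r,\,x_2\pm r\in A$. When $s=2$, $S=[0,1]^2$. Replacing $A$ by $(A-R)\cup(A+R)$ and $r$ by $r+R$ for a large $R$, we may assume that $r\ge1$.

Let $C_0\subset[0,1]$ be compact with $\hdim C_0=\bdim C_0=\al$. Let $C$ be the union of the sets $C_0+j$ over $j\in\Z\cap[-N,N]$, with $N$ large. Then
\[
B=(A\times C)\cup(C\times A)
\]
is an $\al$-square set for $S$, and $\ubdim B\le\al+\frac38s$. This completes the proof of Theorem \ref{t:packing}, and that of Theorem \ref{t:box} when $\al\ge s/2$.

Using instead the set $A$ of Hausdorff dimension zero from \cite[Section 3.1]{KNS}, we get an $\al$-square set for $[0,1]^2$ of Hausdorff dimension $\al$.

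\subsection{Rotated squares: one step}\label{ss:step}

It remains to realize the first two terms of $\varphi$. We do this in parallel, with the following parameters.

\medskip
\emph{Case I}: $\al<\frac38s$, and
\[
u=0,\qquad\mu=\frac{4(\al+s)}{11},\qquad\si=\frac{3(\al+s)}{11}.
\]

\emph{Case II}: $\al<\frac12s$, and
\[
u=\frac{6\al}{6\al+s},\qquad\mu=\frac{\al+s}3,\qquad\si=\frac{s(7\al+s)}{3(6\al+s)}.
\]

\medskip
In each case we construct $S$ and $B$ with $\lbdim B\le\al+\si$. The points and lines are modeled on the grid examples for the Szemer\'edi--Trotter and Furstenberg problems \cite{Elekes,Wolff}. The side lengths are chosen by the Chinese remainder theorem, which takes the place of the digit construction of Bodor, M\'esz\'aros, Nagy and Tomon used in \cite{KNS}.

Put $\nu=s-2\mu$, which is positive. Given a small $\de$, let
\[
\Delta=\de^u,\quad\rho=\de/\Delta,\quad\eta=\Delta\rho^\mu,\quad\tau=\Delta\rho^\nu,\quad\zeta=\eta/\tau,\quad\xi=\Delta\rho^{s/2}.
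\]
Note that $\zeta=\rho^{\mu-\nu}$, where $\mu-\nu$ equals $\al+\mu/4$ in Case I and $\al$ in Case II.

Let $Q_0=[-r_0,r_0]^2$ with $\frac12\le r_0\le2$. Let $\eps>0$ be small, and let $\de$ be much smaller. We will replace $Q_0$ by a finite family of squares whose vertices are within $O(\eps)$ of those of $Q_0$, and whose centers are $\xi$-dense in a target set $U$. The sets $Z_i\subset\R$ below parametrize the points that we keep on the $i$-th sides.

\medskip
\emph{In Case I}, let $U=B(0,\eps)$. Take distinct primes $m_1,\ldots,m_4$ between $\frac12(\eps/\eta)^{1/4}$ and $(\eps/\eta)^{1/4}$, and let $Z_i=m_i\zeta\Z$. The spacing of $Z_i$ is at most $\de^\al$, and is comparable to $\eps^{1/4}\de^\al$.

\medskip
\emph{In Case II}, take $\omega\in\eta\Z$ between $\frac12\Delta^{s/2}$ and $\Delta^{s/2}$. Let $E=\omega\Z^2\cap B(0,2\eps)$, which is $\Delta^{s/2}$-dense in $B(0,\eps)$, and let $U=E(\Delta)$. Take distinct primes $m_1,m_2,m_3$ between $\frac12(\eps/\omega)^{1/3}$ and $(\eps/\omega)^{1/3}$. For all $i$ let
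\[
Z_i=\zeta\Z+\rho\big(\Delta^\al\Z\cap[-2,2]\big).
\]

\medskip
In both cases $|Z_i\cap[-1,1]|=O_\eps(\de^{-\al})$.

\subsubsection*{Choosing the direction}
Let $\Theta=\tau\Z\cap(0,\eps\Delta]$, so that $|\Theta|\asymp\eps\rho^{-\nu}$. Choose $t=(t_1,\ldots,t_4)$ uniformly at random from $([0,\eta]\times[0,\zeta])^2$. For $x\in U$ and $\theta\in\Theta$ put
\[
\Phi_{t,\theta}(x)=\big(x_1-t_1+\theta(x_2-t_2),\ \ x_2-t_3-\theta(x_1-t_4)\big).
\]
Fix $x$. For distinct integers $k,k'$, the map $(y,y')\mapsto(y+ky',y+k'y')$ preserves the uniform measure on $(\R/\Z)^2$. Since $\tau\zeta=\eta$, the points $\Phi_{t,\theta}(x)$, $\theta\in\Theta$, are therefore uniform and pairwise independent modulo $\eta\Z^2$. Each lies within $\xi/2$ of $\eta\Z^2$ with probability comparable to $(\xi/\eta)^2=\rho^\nu$. By the second moment method, at least one of them does so with probability at least $c(\eps)>0$.

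Take a $(\de/2)$-dense subset of $U$ with $O(\de^{-2})$ points, and take $\lceil\log^2(1/\de)\rceil$ independent samples of $t$. By the union bound we can fix the samples so that, for each $x$ in this subset, there are a sample $t$, a number $\theta\in\Theta$ and numbers $a,b\in\eta\Z$ with
\begin{equation}\label{e:close}
|\Phi_{t,\theta}(x)-(a,b)|\le\xi/2.
\end{equation}

\subsubsection*{Choosing the side length}
We now pick $r\in\eta\Z$ with $r=r_0+O(\eps)$, and write $(a_1,a_2,a_3,a_4)=(a+r,a-r,b+r,b-r)$.

In Case I we have $m_1m_2m_3m_4\le\eps/\eta$. By the Chinese remainder theorem we can take $r\in[r_0,r_0+\eps]$ such that
\begin{equation}\label{e:CRT1}
a_i\in m_i\eta\Z\qquad(1\le i\le4).
\end{equation}

In Case II we have $a=\omega a'+O(\Delta)$ and $b=\omega b'+O(\Delta)$ with $a',b'\in\Z$. Choose an integer $r'$ with $\omega r'\in[r_0,r_0+\eps]$ such that $m_1\mid a'+r'$, $m_2\mid a'-r'$ and $m_3\mid b'+r'$. Put $r=\omega r'+b-\omega b'$. Then
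\begin{equation}\label{e:CRT2}
a_i\in\eta\Z\cap\big(m_i\omega\Z+O(\Delta)\big)\quad(1\le i\le3),\qquad a_4\in\omega\Z.
\end{equation}

To $x$ we assign the square $\Phi_{t,\theta}^{-1}([a-r,a+r]\times[b-r,b+r])$. Its vertices are within $O(\eps)$ of those of $Q_0$, with an absolute constant. The map $\Phi_{t,\theta}$ is a similarity of ratio at least $1$, so by \eqref{e:close} the center is within $\xi/2$ of $x$. Since $\de\le\xi$, the centers are $\xi$-dense in $U$.

\subsubsection*{Counting the points}
On the line containing the $i$-th side we mark the points
\begin{equation}\label{e:marked}
\begin{aligned}
&(t_1+a_i-\theta z,\ t_2+z)&&(i=1,2),\\
&(t_4+z,\ t_3+a_i+\theta z)&&(i=3,4),
\end{aligned}
\qquad z\in Z_i\cap[-1,1].
\end{equation}
We claim that for fixed $i$ all the numbers $a_i\pm\theta z$ that occur can be covered by $O_\eps(\de^{-\si})$ intervals of length $\de$.

In Case I, $\theta z\in m_i\eta\Z$. By \eqref{e:CRT1} these numbers lie in a bounded part of $m_i\eta\Z$, which has $O_\eps(\eta^{-3/4})=O_\eps(\de^{-\si})$ elements.

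In Case II, $\theta z=O(\Delta)$, and $\theta z$ is within $2\Delta\rho=2\de$ of $\eta\Z$. By \eqref{e:CRT2}, for $i\le3$ the number of intervals needed is
\[
O\Big(\frac{1}{m_i\omega}\cdot\frac\Delta\eta\Big)=O_\eps(\Delta^{-s/3}\rho^{-\mu}).
\]
For $i=4$ we need the claim only for each fixed $z$, and we prove it in that form. There are then just $O(\omega^{-1}|\Theta|)=O(\Delta^{-s/2}\rho^{-\nu})$ pairs $(a_4,\theta)$. Our choice of $u$ gives
\[
\frac{us}3+(1-u)\mu=\frac{us}2+(1-u)\nu=\si.
\]

Thus in every case, for fixed $t$, $i$ and $z$, the marked points can be covered by $O_\eps(\de^{-\si})$ discs of radius $\de$. Summing over $t$, $i$ and $z$, all the marked points can be covered by
\begin{equation}\label{e:count}
O_\eps\big(\de^{-\al-\si}\log^2(1/\de)\big)
\end{equation}
such discs.

\subsection{Rotated squares: passing to the limit}

\begin{proof}[Completion of the proof of Theorem \ref{t:box}]
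Let $\al<s/2$. Use Case I if $2\al/s\le\al_0$ and Case II otherwise, so that $\si=\varphi(\al,s)$.

Let $\cQ_0=\{[-1,1]^2\}$, and let $\de_0$ be a small absolute constant. Given $\cQ_{k-1}$, apply Section \ref{ss:step} to each of its squares, in coordinates adapted to that square, with $\eps=\de_{k-1}$ and $\de=\de_k$. Let $\cQ_k$ be the family of all the new squares, and let $P_k$ be the set of all the marked points. We let $\de_k$ decrease so fast that $\de_{k-1}=\de_k^{o(1)}$ and that, by \eqref{e:count}, $P_k$ can be covered by $\de_k^{-\al-\si-o(1)}$ discs of radius $\de_k$.

Let $C_k$ be the set of centers of the squares in $\cQ_k$. For a large absolute constant $R$, define the compact sets
\[
S=\bigcap_{k\ge0}C_k(\de_k),\qquad B=\bigcap_{k\ge1}P_k(R\de_k).
\]
Clearly $\lbdim B\le\al+\si$.

To estimate $\hdim S$, apply Lemma \ref{l:cantor} with $n=2$, $E_0=\{0\}$ and $l_0=\de_0$. In Case I, step $k$ contributes one set $E_j=C_k$, with $(\xi_j,l_j)=(\de_k^{s/2},\de_k)$. In Case II it contributes two sets. The first is the union of the lattice pieces $E$, with $(\xi_j,l_j)=(\Delta_k^{s/2},\Delta_k)$. The second is $C_k$, with $(\xi_j,l_j)=(\Delta_k\rho_k^{s/2},\de_k)$. In both cases the lemma applies with $\kappa=s/2$, so $\hdim S\ge s$. If $s=2$, then $\xi_j=l_j$ for all $j\ge1$, so $S$ is the whole disc $B(0,\de_0)$.

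Now let $x\in S$. Choose squares in $\cQ_k$ whose centers tend to $x$. A subsequence converges to a square $Q$ centered at $x$. For $m>k$, each square of $\cQ_m$ has its vertices within $O(\de_k)$ of those of a square of the finite family $\cQ_k$. Hence, for every $k$, the vertices of $Q$ are within $O(\de_k)$ of those of some $Q_k\in\cQ_k$.

Let $L$ be a side of $Q$. Project the marked points of the corresponding side of $Q_k$ orthogonally onto the line containing $L$. This moves them by $O(\de_k)$. By \eqref{e:marked}, the result is a similar copy of $Z_i\cap[-1,1]$, with ratio close to $1$, centered within $O(\de_0)$ of the midpoint of $L$. Apply Lemma \ref{l:cantor} on this line, with $E_0$ the midpoint of $L$ and $l_0=\de_0$. In Case I, step $k$ contributes the copy of $Z_i$, with $(\xi_j,l_j)=(\de_k^\al,\de_k)$. In Case II it contributes first the copy of $\zeta\Z$, with $(\rho_k^\al,\rho_k)$, and then the copy of $Z_i$, with $(\rho_k\Delta_k^\al,\de_k)$. The lemma applies with $\kappa=\al$. The resulting set lies in $B\cap L$ if $R$ is large enough. So $B$ is an $\al$-square set for $S$.

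If $s<2$, replace $S$ by a compact subset of Hausdorff dimension exactly $s$. If $s=2$, apply a homothety and replace $S$ by $[0,1]^2$. The lower bound already proved shows that $\lbdim B=\al+\varphi(\al,s)$.
\end{proof}

\section{Concluding remarks and open questions}\label{s:remarks}

The main question left open is the least packing or upper box dimension when $\al<\frac38s$. By Theorem \ref{t:packing} and Section \ref{ss:parallel}, it lies between $(14\al+3s)/11$ and $\al+\frac38s$. Our rotated examples are small only along a sparse sequence of scales, so they do not narrow this gap.

We have measured the set of centers by its Hausdorff dimension, which gives the bound $H(x^w)\ge sw$ at every scale. In \cite[Theorem 1.3]{KNS} the sets $S$ and $B$ are measured by the same dimension. We do not know the sharp form of that theorem for $\al$-square sets with $\al<1$.

Finally, the shape of the square enters our lower bounds only through the linear relations \eqref{e:UV}. It would be interesting to find the corresponding exponents for other polygons, and for the facets of cubes in higher dimensions.

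\end{document}
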